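\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,fullpage,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\pp}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{result}[1]{\begin{quote}\textbf{Result #1.}\ \itshape}{\end{quote}}

\begin{document}

\title{\Large\textbf{\sffamily Hidden symmetry from the static response of black holes:\\ Rigidity of vanishing Love numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that vanishing Love numbers imply a hidden symmetry, for static, spherically symmetric, non-extremal black holes which are real-analytic from the horizon to infinity. The proof is non-perturbative and uses no gravitational field equations. It starts from the fact that the horizon monodromy is a finite transformation in the unbroken part of the Schr\"odinger symmetry of static perturbations. In four dimensions, a master equation of Regge-Wheeler type either has non-zero Love numbers for a positive density of multipoles, or is an explicit finite dressing of the Legendre equation and carries ladder operators. In particular, vanishing scalar and electromagnetic Love numbers force the metric to have the Reissner-Nordstr\"om form. In five or more dimensions, with the standard fall-off, a positive density of Love numbers is always non-zero. Finally, analyticity cannot be relaxed to smoothness: we construct an infinite-dimensional family of smooth black holes, analytic at infinity, whose scalar Love numbers all vanish although they are not ladder-symmetric.
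\end{abstract}

\hrule
\tableofcontents
\vspace{0.7cm}
\hrule

\section{Introduction}

A compact object placed in an external field acquires induced multipole moments, and its Love numbers measure this response. They enter the gravitational waveform of a binary and probe both the structure of its components and the theory of gravity \cite{Review}. The static linear Love numbers of four-dimensional black holes vanish in General Relativity \cite{DN,BP}, while most of them are non-zero in higher dimensions \cite{KS,Hui20}.

Several symmetries account for this vanishing. They include the near-zone Love symmetry \cite{CDI} and the vertical (ladder) and horizontal symmetries of Hui, Joyce, Penco, Santoni and Solomon (HJPSS) \cite{HJPSS}; see also Refs.~\cite{Berens,DeLuca}. Ben Achour, Livine, Mukohyama and Uzan \cite{BLMU} showed that each static multipole has a centrally extended Schr\"odinger symmetry, which the horizon breaks to an abelian subgroup containing the horizontal HJPSS symmetry. As they pointed out, this structure exists for every spherical background in every dimension. It protects regularity at the horizon, but it does not tell which backgrounds have vanishing Love numbers, nor why four dimensions are special.

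The converse problem has been studied more recently. Sharma, Ghosh and Sarkar classified the metrics with a scalar ladder \cite{SGS}, and a criterion for a general second order equation to have a ladder was given in Ref.~\cite{Ghosh}. The work closest to ours is that of Sharma, Roy and Sarkar \cite{SRS}, who argued that the ladder is necessary for vanishing scalar Love numbers in four dimensions. They work at first order in a deformation by inverse powers of the radius, and use only the logarithmic running. Garcia-Saenz and Lin \cite{GL} also exclude deformations by finitely many powers through their running, but they find infinitely many other metrics with no running at all. Running therefore cannot settle the question. Which black holes have vanishing Love numbers? Must they have a hidden symmetry? Can they exist in higher dimensions?

We answer these questions for static, spherically symmetric, non-extremal black holes. The Love number is a ratio of two central charges of the Schr\"odinger algebra of Ref.~\cite{BLMU}. We study instead their \emph{product} $\Pi$, as a function of the complex angular momentum. Going around the horizon in the complex radial plane is an HJPSS transformation with imaginary parameter. For an analytic background, this fixes $\Pi$ on the imaginary axis up to exponentially small terms. Each vanishing Love number is a zero of $\Pi$, and too many zeros determine $\Pi$ completely. This gives a lower bound on the density of the non-zero Love numbers (Result 1), and the complete list of four-dimensional master equations which escape it (Result 2). All of them carry ladder operators.

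Applied to test fields, this classification gives a uniqueness theorem for the Reissner-Nordstr\"om metric which involves no gravitational field equations (Result 3). The same argument shows that no black hole in $D\geq5$ escapes the bound (Result 4). We then show that the necessity of the scalar ladder, true for analytic metrics, is false for smooth ones (Result 5).

The tools have earlier sources. Complex angular momenta were applied to inverse problems for black holes by Daud\'e and Nicoleau \cite{DaudeNicoleau}. Radial monodromy was used for scattering in Ref.~\cite{Castro}, and by Bucciotti and Parikh \cite{BuPa} to derive the known vanishing Love numbers. The dressing formula is that of Gelfand and Levitan \cite{GeLe,CS}, and the Liouville argument of Section~\ref{sec:class} follows Refs.~\cite{Bennewitz,FY}. The operators which appear in the classification were constructed, in the theory of orthogonal polynomials, by Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM}.

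The plan is the following. Section~\ref{sec:setup} states the hypotheses and defines the Love numbers. Section~\ref{sec:rigid} proves the density bound and the classification for general Sturm-Liouville systems. Section~\ref{sec:app} applies them to black holes, and Section~\ref{sec:disc} discusses their scope. Appendix~\ref{app:rot} treats separable rotating metrics, and Appendix~\ref{app:smooth} constructs the smooth counterexamples.

\section{Static response of a general black hole: statement of the problem}
\label{sec:setup}

Consider a static, spherically symmetric black hole in $D\geq4$ dimensions,
\be\label{metric}
\rd s^2=-N^2(y)\,\rd t^2+r^2(y)\left(\rd y^2+\rd\Omega^2_{D-2}\right),\qquad y>0\,,
\ee
with its horizon at $y=0$. We call it \emph{analytic} if two conditions hold.
\begin{itemize}
\item[(a)] $N$ is odd and $r$ is even, and both are real-analytic on $\mathbb R$. Moreover $r>0$, $N'(0)>0$, and $N>0$ for $y>0$.
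\item[(b)] For large $y$, $N$ and $e^{-y}r$ are convergent power series in $e^{-y}$, with constant terms $1$ and $r_0>0$.
\end{itemize}
A metric $-A\,\rd t^2+\rd r^2/B+r^2\rd\Omega^2$ takes this form with $\rd y=\rd r/(r\sqrt B)$. It is analytic whenever $A$ and $B$ are real-analytic in $1/r\in[0,1/r_h]$, equal $1$ at infinity, are positive for $r>r_h$ and have simple zeros at $r_h$. The expansion at infinity need not converge down to the horizon. We write $x:=\cosh y$ throughout. The four-dimensional Schwarzschild metric has $r=M(1+x)$ and $N=\tanh(y/2)$.

\subsection{Sturm-Liouville form}

The static multipoles of massless scalar and Maxwell test fields on \eqref{metric} obey
\be\label{test}
(W\phi')'=(\nu^2-\gamma^2)\,W\phi\,,\qquad W=Nr^{2\gamma}\,,\qquad \nu=\nu_\ell:=\ell+\frac{D-3}{2}\,,
\ee
where a prime denotes $\pp_y$. Here $2\gamma=D-3$ for the scalar, $2\gamma=D-5$ for the amplitude of the magnetic vector potential, and $2\gamma=3-D$ for the electric flux $\phi=r^{D-3}A_t'/N$. The field $\psi=\sqrt W\phi$ satisfies
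\be\label{SL}
\cE_\nu\psi:=\psi''-(q+\nu^2)\psi=0\,,\qquad q=q_S+v\,,\qquad q_S:=-\frac{1}{4\sinh^2y}\,,
\ee
with $q=(\sqrt W)''/\sqrt W-\gamma^2$. Writing $W=h^2\sinh y$, one finds $v=\frac14-\gamma^2+(h''+\coth y\,h')/h$. For an analytic black hole, it follows that
\begin{itemize}
\item[(A1)] $v$ is real, even and real-analytic on $\mathbb R$;
\item[(A2)] $q=\sum_{n\geq1}q_ne^{-ny}$, the series being convergent for large $y$.
\end{itemize}
We call any such potential \emph{admissible}. This class is not limited to test fields. A four-dimensional master equation of Regge-Wheeler type,
\be\label{RW}
\pp_{r_*}^2\Psi=N^2\left[\frac{\ell(\ell+1)}{r^2}+U\right]\Psi\,,\qquad \pp_{r_*}=\frac Nr\,\pp_y\,,
\ee
adds $r^2U$ to the Maxwell potential $q$. It is admissible if $r^2U$ is even, real-analytic, and a convergent series in $e^{-y}$ vanishing at infinity.

By (A1), (A2) and compactness, $v$ is holomorphic in a strip around the real axis. We denote by $a_*\in(0,\pi]$ the largest number, at most $\pi$, such that $v$ is holomorphic for $|\im y|<a_*$.

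\subsection{Love numbers as ratios of central charges}

Let $\nu$ be complex. The solution $\vphi(y,\nu)=\sqrt y\,(1+O(y^2))$ is regular at the horizon, and is entire and even in $\nu$. At infinity we use
\be\label{jost}
f(y,\nu)=e^{-\nu y}\sum_{n\geq0}c_n\,e^{-ny}\,,\qquad c_0=1\,,\qquad n(n+2\nu)\,c_n=\sum_{j=1}^nq_j\,c_{n-j}\,.
\ee
Choose $y_0$ such that $\sum_j|q_j|e^{-jy_0}\leq\frac12$. By induction,
\be\label{cn}
|c_n|\leq e^{ny_0}\quad\text{for all }n\,,\qquad\text{provided that }|j+2\nu|\geq\tfrac12\text{ for all }j\geq1\,.
\ee
The maximum principle extends this bound to $(j+2\nu)c_n$ on each excluded disc. Hence $f$ is meromorphic in $\nu$, with at most simple poles at $\nu=-j/2$, $j\geq1$.

With $w[\psi_1,\psi_2]=\psi_1\psi_2'-\psi_1'\psi_2$, we define the Jost function $F(\nu):=w[f(\cdot,\nu),\vphi]$. Since $w[f(\cdot,\nu),f(\cdot,-\nu)]=2\nu$, we have
\be\label{conn}
2\nu\,\vphi(y,\nu)=F(\nu)\,f(y,-\nu)-F(-\nu)\,f(y,\nu)\,.
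\ee
The first term is the source and the second is the response. The Love numbers are
\be\label{love}
k_\ell:=\lim_{\nu\to\nu_\ell}k(\nu)\,,\qquad k(\nu):=-\frac{F(-\nu)}{F(\nu)}\,.
\ee
This is the standard separation of source and response by continuation in $\ell$ \cite{KS,LTC,CDI2}. A change of radial coordinate or a rescaling of the field, analytic at infinity, preserves the two branches for generic $\nu$. The condition $k_\ell=0$ is therefore independent of these choices. A pole of $k$ at $\nu_\ell$ signals logarithmic running or a regular decaying solution, and we count it as $k_\ell\neq0$.

Let us recall from Ref.~\cite{BLMU} that each solution $\chi$ gives a conserved charge $Y[\chi]=w[\chi,\psi]$, with $\{Y[\chi_1],Y[\chi_2]\}=w[\chi_1,\chi_2]$. These charges and their quadratic products form the Schr\"odinger algebra. The horizon selects $Y_+=Y[\vphi]$ and the HJPSS charge $Q_+=Y_+^2/2$, which acts as
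\be\label{dQ}
\delta_{Q_+}\psi=-w[\vphi,\psi]\,\vphi\,.
\ee
Thus $F(\pm\nu)=\{Y[f(\cdot,\pm\nu)],Y_+\}$ are central charges. Their product
\be\label{Pi}
\Pi(\nu):=F(\nu)F(-\nu)=-k(\nu)F(\nu)^2
\ee
is even and meromorphic, with at most simple poles at the non-zero points of $\frac12\mathbb Z$. Since $F$ is holomorphic for $\re\nu>-\frac12$, the condition $k_\ell=0$ implies $\Pi(\nu_\ell)=0$.

The case $v=0$ is the scalar field on the four-dimensional Schwarzschild black hole. We denote its regular solution by $p$, and the other quantities by a subscript $S$. The asymptotics of the Legendre function \cite{DLMF} give
\be\label{schw}
p(y,\nu)=\sqrt{\sinh y}\;P_{\nu-\frac12}(x)\,,\qquad F_S(\nu)=\sqrt{\frac2\pi}\,\frac{\Gamma(\nu+1)}{\Gamma(\nu+\frac12)}\,,\qquad \Pi_S(\nu)=\frac2\pi\,\nu\cot\pi\nu\,.
\ee

\section{Horizon symmetry and rigidity for Sturm-Liouville systems}
\label{sec:rigid}

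In this section $q$ is any admissible potential, and we fix $0<a<a_*$. Solutions are continued to the strip $|\im y|<a_*$, cut along $(-\infty,0]$.

\subsection{The HJPSS transformation as a monodromy}

Near the horizon, $q+1/(4y^2)$ is even and holomorphic. There is therefore a second solution $\vartheta=\vphi\log y+\sqrt y\,b(y^2)$, with $b$ holomorphic and $w[\vphi,\vartheta]=1$. Any solution reads $\psi=\mathrm{const}\cdot\vphi+w[\vphi,\psi]\,\vartheta$. For $\im y>0$ we have $\sqrt{-y}=-i\sqrt y$ and $\log(-y)=\log y-i\pi$, so that
\be\label{mono}
i\,\psi(-y)=\psi(y)-i\pi\,w[\vphi,\psi]\,\vphi(y)=e^{i\pi\delta_{Q_+}}\psi(y)\,.
\ee
The reflection which exchanges the two sides of the Einstein-Rosen bridge is thus an HJPSS transformation with parameter $i\pi$.

Let us apply this to $f$. For $\im y>0$, set $g(y,\nu):=f(-y,\nu)$. Then \eqref{mono} becomes
\be\label{g}
g+if=\pi F\vphi\,.
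\ee
Taking Wronskians with $f(\cdot,\pm\nu)$, we obtain two exact identities,
\be\label{ids}
w[f(\cdot,\nu),g(\cdot,\nu)]=\pi F(\nu)^2\,,\qquad w[f(\cdot,-\nu),g(\cdot,\nu)]=\pi\,\Pi(\nu)+2i\nu\,.
\ee
Their left-hand sides can be evaluated on the line $\im y=a$, which avoids the horizon. On the lines $\im y=\pm a$ the potential is integrable. For $\re\nu\geq0$, the function $m=e^{\nu y}f$ obeys
\be\label{volterra}
m(y)=1+\int_0^\infty\frac{1-e^{-2\nu\xi}}{2\nu}\,q(y+\xi)\,m(y+\xi)\,\rd\xi\,,
\ee
and iteration gives $m=1+O(1/\nu)$ and $m'=O(1)$. Hence, on $\im y=a$ and uniformly as $\nu\to\infty$ in the closed right half-plane,
\be\label{asy}
(f,f')=e^{-\nu y}\big(1+O(\nu^{-1}),\,-\nu+O(1)\big)\,,\qquad (g,g')=e^{\nu y}\big(1+O(\nu^{-1}),\,\nu+O(1)\big)\,.
\ee
The first identity in \eqref{ids} then gives
\be\label{Fasy}
\pi F(\nu)^2=2\nu+O(1)\,,\qquad \re\nu\geq0\,.
\ee
In the second one, take $\nu=i\lambda$ with $\lambda\to+\infty$. Both solutions behave as $e^{i\lambda y}$, whose modulus on the line is $e^{-a\lambda}$. Therefore
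\be\label{expsmall}
\pi\,\Pi(i\lambda)=2\lambda+O(e^{-2a\lambda})\,.
\ee
This is the mechanism which makes over-barrier reflection by an analytic potential exponentially small \cite{LL}.

We also need a global bound. On the circles $|\nu|=L\in\mathbb N+\frac14$, Eq.~\eqref{cn} applies to both $\nu$ and $-\nu$. It bounds $f(y,\pm\nu)$ and $f'(y,\pm\nu)$ by $Ce^{CL}$ at the points $y=y_0+1\pm ia$. Gronwall's inequality for $L|f|+|f'|$ carries this bound horizontally to $y=\pm ia$, with a larger $C$. By \eqref{ids},
\be\label{growth}
|\Pi(\nu)|\leq Ce^{CL}\qquad\text{for}\quad|\nu|=L\in\mathbb N+\tfrac14\,.
\ee

\subsection{Density of the non-vanishing Love numbers}

We measure the set of responding multipoles by its lower logarithmic density,
\be
\fd:=\liminf_{L\to\infty}\frac1{\log L}\sum_{1\leq\ell\leq L,\;k_\ell\neq0}\frac1\ell\,.
\ee
It equals the ordinary density when the latter exists, and it ignores any finite set of multipoles. Let us compare $\Pi$ with
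\be\label{PiD}
\Pi_D(\nu):=\begin{cases}\ \ \frac2\pi\,\nu\cot\pi\nu&D\text{ even}\,,\\[1mm]-\frac2\pi\,\nu\tan\pi\nu&D\text{ odd}\,,\end{cases}
\qquad\text{through}\qquad H:=\frac{\Pi}{\Pi_D}-1\,.
\ee
For $\re\nu\geq0$ and $|\nu|>\nu_0$, the function $\Pi_D$ has simple zeros at the $\nu_\ell$ and simple poles at the other points of $\frac12\mathbb N$. In this region the poles of $H$ are thus at most double, and they can only lie at those $\nu_\ell$ for which $k_\ell\neq0$. Moreover, $H$ obeys the bound \eqref{growth}. Since $\pi\Pi_D(i\lambda)=2\lambda(1+O(e^{-2\pi\lambda}))$ and $a<\pi$, Eq.~\eqref{expsmall} gives $|H(\pm i\lambda)|\leq Ce^{-2a\lambda}$ for large $\lambda$.

We now use Carleman's formula \cite[Ch.~1]{GO}. Let $H\not\equiv0$ be meromorphic for $\re\nu\geq0$, $|\nu|\geq L_0$, with zeros $z$ and poles $z'$ counted with multiplicity. Then, as $L\to\infty$,
\begin{multline}
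\sum_{L_0<|z|<L}\Big(\frac1{|z|^2}-\frac1{L^2}\Big)\re z-\sum_{L_0<|z'|<L}\Big(\frac1{|z'|^2}-\frac1{L^2}\Big)\re z'
=\frac1{\pi L}\int_{-\pi/2}^{\pi/2}\log|H(Le^{i\theta})|\cos\theta\,\rd\theta\\
+\frac1{2\pi}\int_{L_0}^L\Big(\frac1{\lambda^2}-\frac1{L^2}\Big)\log|H(i\lambda)H(-i\lambda)|\,\rd\lambda+O(1)\,.
\end{multline}
Take $L_0>\nu_0$ and $L\in\mathbb N+\frac14$. On the right, the first term is bounded above, and the second is at most $-(2a/\pi)\log L+O(1)$. On the left, the zeros contribute non-negatively, and each $\ell$ with $k_\ell\neq0$ contributes at least $-2/\nu_\ell$. Unless $H\equiv0$, we conclude that
\be
\sum_{\nu_\ell<L,\;k_\ell\neq0}\frac1{\nu_\ell}\;\geq\;\frac a\pi\log L-C\,.
\ee
Letting $a\to a_*$ gives the first result.

\begin{result}{1}
For any admissible potential in any dimension $D\geq4$, either $\fd\geq a_*/\pi>0$, or $\Pi=\Pi_D$ identically.
\end{result}

The constant cannot be improved. A scalar field on the five-dimensional Schwarzschild-Tangherlini metric has $q=-1/\sinh^2 2y$, so that $a_*=\pi/2$ and $k(\nu)=-F_S(-\nu/2)/F_S(\nu/2)$. Its Love numbers are non-zero exactly for odd $\ell$, and $\fd=\frac12=a_*/\pi$.

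\subsection{Dressing transformations}
\label{sec:dress}

To describe the second alternative, we recall the Gelfand-Levitan dressing \cite{GeLe,CS}, with its short proof. Let $\sigma$ be a real measure on a set of values $\kappa$ with $\kappa^2$ real. It is a finite sum of point masses in this section, and a rapidly decreasing density in Appendix~\ref{app:smooth}. Write $p_\kappa=p(\cdot,\kappa)$ and $R_{\kappa\nu}(y)=\int_0^yp_\kappa\, p_\nu$. Suppose that, for every $y$, the linear equation
\be\label{GL}
u_\kappa+\int R_{\kappa\kappa'}\,u_{\kappa'}\,\rd\sigma(\kappa')=p_\kappa
\ee
has a unique solution, which is smooth in $y>0$. Define
\be\label{dressq}
q:=q_S-2K'\,,\qquad K:=\int u_\kappa\, p_\kappa\,\rd\sigma\,.
\ee
For a solution $\psi$ of the equation with potential $q_S$ and parameter $\nu$, set
\be\label{T}
\cT_\nu\psi:=\psi-\int u_\kappa J_\kappa\,\rd\sigma\,,\qquad J_\kappa:=\frac{w[p_\kappa,\psi]}{\nu^2-\kappa^2}\,.
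\ee
One has $J_\kappa'=p_\kappa\psi$. For $\psi=p_\nu$, one has $J_\kappa=R_{\kappa\nu}$, which also makes sense at $\nu=\kappa$. Differentiating twice,
\be
(\cT_\nu\psi)''=\psi''-K'\psi-K\psi'-\psi\int u_\kappa'p_\kappa\,\rd\sigma-\int u_\kappa''J_\kappa\,\rd\sigma\,.
\ee
Using $\int(\nu^2-\kappa^2)u_\kappa J_\kappa\,\rd\sigma=K\psi'-\psi\int u_\kappa p_\kappa'\,\rd\sigma$ and \eqref{dressq}, this becomes
\be
\cE_\nu(\cT_\nu\psi)=-\int(\cE_\kappa u_\kappa)\,J_\kappa\,\rd\sigma\,.
\ee
For $\psi=p_\kappa$ we have $\cT_\kappa p_\kappa=u_\kappa$, so $\cE_\kappa u_\kappa$ solves the homogeneous version of \eqref{GL} and vanishes. Hence $\cT_\nu$ maps solutions for $q_S$ to solutions for $q$. Its behaviour at $y=0$ shows that $\cT_\nu p_\nu=\vphi(\cdot,\nu)$.

Now let $\sigma$ have masses $t_j>0$ at finitely many points $\kappa_j=\ell_j+\frac12$, with distinct integers $\ell_j\geq0$. Since $R$ is a Gram matrix, \eqref{GL} is uniquely solvable. Jacobi's formula for the derivative of a determinant gives $K=(\log\tau)'$, that is
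\be\label{tau}
\boxed{\;q=-\frac1{4\sinh^2y}-2\,\pp_y^2\log\tau(\cosh y)\,,\qquad\tau(x)=\det\Big[\delta_{ij}+t_j\int_1^xP_{\ell_i}(x')P_{\ell_j}(x')\,\rd x'\Big]\;}
\ee
with $\tau=1$ for the empty set. The function $\tau$ is a polynomial, and $\tau\geq1$ for $x\geq1$. These potentials are therefore admissible. After factoring $\sqrt{\sinh y}/\tau$ out of $\psi$ and changing the signs of $x$ and $t_j$, they give the exceptional Legendre operators of Ref.~\cite{GGM}.

Let us compute their Love numbers in $D=4$. The coefficients of $\cT_\nu$ are rational in $e^y$. For generic $\nu$, the solution $\cT_\nu f_S(\cdot,\nu)$ is thus $e^{-\nu y}$ times a Laurent series in $e^{-y}$, and so it equals $\zeta(\nu)f(\cdot,\nu)$ for some meromorphic $\zeta$. Applying $\cT_\nu=\cT_{-\nu}$ to the connection formula \eqref{conn} for $q_S$ gives $F(\nu)=\zeta(-\nu)F_S(\nu)$.

Next, $\cT_\nu\psi-\psi=O(\sqrt y)$ at the horizon, so the coefficient of $\sqrt y\log y$ is unchanged. This means that $w[\cT_\nu\psi,\vphi]=w[\psi,p]$. Hence $\cT_\nu$ preserves Wronskians, and $\zeta(\nu)F(\nu)=F_S(\nu)$. The two relations together give
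\be
\Pi=\Pi_S\,,\qquad k=-\Pi_S/F^2\,.
\ee
For $\re\nu>0$, Eq.~\eqref{T} shows that the poles of $\zeta$ are exactly the $\kappa_j$, and that they are simple. These are then the only zeros of $F$ in that half-plane. We conclude that $k_\ell=0$ for all $\ell\notin\{\ell_j\}$. At each $\ell_j$ the regular solution decays at infinity, so the system has static hair.

Finally, the HJPSS ladder operators for $q_S$ are $\sinh y\,\pp_y\pm\nu\cosh y$, and they map solutions at $\nu$ to solutions at $\nu\pm1$. For the potential \eqref{tau}, the same is achieved by
\be\label{ladder}
D^\pm_\nu=\cT_{\nu\pm1}\,\big(\sinh y\,\pp_y\pm\nu\cosh y\big)\,\cT_\nu^{-1}\,.
\ee
The matrix of $\cT_\nu$ acting on $(\psi,\psi')$ has unit determinant. On solutions, $D_\nu^\pm$ is therefore a first order operator whose coefficients are rational in $\nu$ and $e^y$. Away from its poles in $\nu$, it preserves horizon regularity, the source branch and the response branch.

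\subsection{Classification in four dimensions}
\label{sec:class}

We now prove that $\Pi=\Pi_S$ implies \eqref{tau}. The first step is to locate the zeros $\kappa$ of $F$ with $\re\kappa\geq0$. By \eqref{Fasy}, there are finitely many. If $F(-\nu)$ is regular at $\kappa$, then $\Pi_S(\kappa)=0$, so $\kappa\in\mathbb N+\frac12$. Otherwise $2\kappa$ is a positive integer and the pole is simple. Then $\Pi_S$ is finite at $\kappa$, which excludes integer $\kappa$. All these zeros are thus of the form $\kappa_j=\ell_j+\frac12$.

At such a zero, $f(\cdot,\kappa_j)$ is a non-zero multiple of the real function $u_j:=\vphi(\cdot,\kappa_j)$. Integrating the derivative of $w[f(\cdot,\nu),u_j]$ from the horizon to infinity gives
\be
F(\nu)=(\nu^2-\kappa_j^2)\int_0^\infty f(y,\nu)\,u_j(y)\,\rd y\,.
\ee
The zero is therefore simple, and near it
\be\label{res}
\frac{f(y,\nu)}{F(\nu)}=\frac{t_j\,u_j(y)}{\nu^2-\kappa_j^2}+O(1)\,,\qquad t_j:=\Big(\int_0^\infty u_j^2\,\rd y\Big)^{-1}>0\,.
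\ee

The second step compares the two systems at a fixed point $y$ with $\im y=a$. Define
\be
\alpha:=p'\,\frac fF-\vphi\,\frac{f_S'}{F_S}\,,\qquad\beta:=\vphi\,\frac{f_S}{F_S}-p\,\frac fF\,,\qquad\text{so that}\qquad\vphi=\alpha\,p+\beta\,p'\,.
\ee
Eq.~\eqref{conn} can be written as
\be\label{jump}
\frac{f(y,\nu)}{F(\nu)}-\frac{f(y,-\nu)}{F(-\nu)}=-\frac{2\nu\,\vphi(y,\nu)}{\Pi(\nu)}\,.
\ee
Since $\Pi=\Pi_S$, it follows that $\alpha$ and $\beta$ are even in $\nu$. Their only singularities are then the simple poles at $\pm\kappa_j$. To find their behaviour at infinity, we eliminate $\vphi$ and $p$ with \eqref{g}:
\be
\alpha=\frac{g_S'f-g\,f_S'}{\pi FF_S}\,,\qquad\beta=\frac{g\,f_S-g_Sf}{\pi FF_S}\,.
\ee
By \eqref{Fasy}, the ratio $F/F_S$ tends to a constant $\epsilon=\pm1$ in the closed right half-plane. By \eqref{asy}, $\alpha\to\epsilon$ and $\beta\to0$ there, and by evenness in the whole plane. Liouville's theorem and \eqref{res} now give
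\be
\alpha=\epsilon+\sum_j\frac{t_j\,u_j\,p_{\kappa_j}'}{\nu^2-\kappa_j^2}\,,\qquad\beta=-\sum_j\frac{t_j\,u_j\,p_{\kappa_j}}{\nu^2-\kappa_j^2}\,,
\ee
and hence
\be\label{final}
\vphi(\cdot,\nu)=\epsilon\,p_\nu-\sum_jt_j\,u_j\,R_{\kappa_j\nu}\,.
\ee
This identity continues analytically to real $y>0$, and the limit $y\to0$ fixes $\epsilon=1$. At $\nu=\kappa_i$ it is Eq.~\eqref{GL}. By Section~\ref{sec:dress}, $\vphi$ also solves the equation with potential \eqref{tau}, so this potential is $q$. Together with Result 1, this proves the classification.

\begin{result}{2}
In $D=4$, an admissible potential satisfies exactly one of the following.
\begin{itemize}
\item[(i)] Its Love numbers are non-zero for a set of multipoles of density $\fd\geq a_*/\pi>0$.
\item[(ii)] It is of the form \eqref{tau}. It then has the ladder operators \eqref{ladder}, and $k_\ell=0$ for every $\ell$ except the finitely many $\ell_j$, which are exactly the multipoles with static hair.
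\end{itemize}
\end{result}

As a check, the spin-$s$ Regge-Wheeler equation on Schwarzschild has $U=2M(1-s^2)/r^3$, which gives $v=-2s^2/(1+x)$. This is \eqref{tau} with $\tau=(\frac{1+x}2)^{s^2}$. For $s=1$ it corresponds to $\ell_1=0$ and $t_1=\frac12$. For $s=2$ it corresponds to $(\ell_1,\ell_2)=(0,1)$ and $(t_1,t_2)=(\frac12,\frac32)$, since
\be
\Big(1+\frac{x-1}2\Big)\Big(1+\frac{x^3-1}2\Big)-\frac3{16}\,(x^2-1)^2=\frac{(1+x)^4}{16}\,.
\ee
More generally, the admissible equations with $k_\ell=0$ for all $\ell\geq2$ are exactly this two-parameter family, with arbitrary $t_1,t_2\geq0$.

For the parametrized potentials of Ref.~\cite{KIC}, consider the case where $r^2U$ is an $\ell$-independent polynomial in $1/r$ on a Schwarzschild background. Then $a_*=\pi$, and Result 2 is a zero-one law at any finite coupling: either $\fd=1$, or all but finitely many Love numbers vanish.

\section{Application to the static response of black holes}
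\label{sec:app}

\subsection{Uniqueness of the Reissner-Nordstr\"om metric}
\label{sec:RN}

Consider the test fields \eqref{test} in $D=4$. The scalar has $W=Nr$. Both Maxwell sectors have $W=N/r$. Suppose that $\fd=0$, so that case (ii) of Result 2 holds. A regular decaying solution satisfies
\be
\int_0^\infty W\left[\phi'^2+\ell(\ell+1)\phi^2\right]\rd y=0\,,
\ee
by integration by parts. There is thus no hair for $\ell\geq1$. For $\ell=0$, the regular solution is $\phi=1$, which means $\vphi(y,\frac12)\propto\sqrt W$.

For the scalar field, $\sqrt W$ grows at infinity. There is no hair at all, so $\tau=1$ and $\vphi=p$. Hence
\be\label{scalar}
Nr=b\,\sinh y\,,\qquad b>0\,.
\ee
In terms of $\hat r=b\cosh y$ and $\Delta=\hat r^2-b^2$, the metric becomes
\be\label{SGSmetric}
\rd s^2=-\frac\Delta{r^2}\,\rd t^2+\frac{r^2}\Delta\,\rd\hat r^2+r^2\rd\Omega^2\,,
\ee
with $r(\hat r)$ arbitrary. This is the ladder-symmetric family of Ref.~\cite{SGS}. The static scalar action $\frac12\int Nr\,(\phi'^2+|\nabla_{S^2}\phi|^2)\,\rd y\,\rd\Omega$ is then that of Schwarzschild. It inherits the $\mathfrak{so}(3,1)$ symmetry of Ref.~\cite{HJPSS}, which acts on the full field and mixes the multipoles.

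For the Maxwell field, $\sqrt W$ decays at infinity. There is exactly one hair, the monopole charge, so $\tau=1+t(x-1)$ with $t>0$. Eq.~\eqref{GL} gives $\vphi(y,\frac12)=\sqrt{\sinh y}/\tau$, and hence
\be\label{maxwell}
\frac Nr=\frac{\sinh y}{\tilde b\,(\cosh y+c)^2}\,,\qquad \tilde b>0\,,\quad c=\frac1t-1>-1\,.
\ee
Conversely, $W$ determines $q$. So \eqref{scalar} makes all scalar Love numbers vanish, and \eqref{maxwell} makes all Maxwell Love numbers with $\ell\geq1$ vanish.

If both conditions hold, $N\to1$ requires $\tilde b=b$. Then $r=b(\cosh y+c)$ and $N=b\sinh y/r$, which is
\be\label{RN}
\rd s^2=-N^2\rd t^2+\frac{\rd r^2}{N^2}+r^2\rd\Omega^2\,,\qquad N^2=1-\frac{2M}r+\frac{\mathcal Q}{r^2}\,,
\ee
with $M=bc$ and $\mathcal Q=M^2-b^2$. Since $N/r$ fixes the conformal class of \eqref{metric}, condition \eqref{maxwell} alone says that the metric is conformal to \eqref{RN}.

\begin{result}{3}
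For an analytic black hole in $D=4$, the following hold.
\begin{itemize}
\item[(i)] The scalar Love numbers have $\fd=0$ if and only if the metric has the ladder-symmetric form \eqref{SGSmetric}.
\item[(ii)] The Maxwell Love numbers, of either parity, have $\fd=0$ if and only if \eqref{maxwell} holds, so that the metric is conformal to \eqref{RN}.
\item[(iii)] Both have $\fd=0$ if and only if the metric has the Reissner-Nordstr\"om form \eqref{RN}.
\end{itemize}
In each case, all the corresponding Love numbers with $\ell\geq1$ then vanish.
\end{result}

The constant $\mathcal Q$ can have either sign. The null energy condition imposes $\mathcal Q\geq0$, hence $c\geq1$, and one is left with a sub-extremal Reissner-Nordstr\"om black hole of positive mass.

\subsection{Why four dimensions are special}

Let $D\geq5$, and assume the standard asymptotically flat fall-off,
\be\label{falloff}
N=1+O(e^{-(D-3)y})\,,\qquad r=r_0\,e^y\big(1+O(e^{-(D-3)y})\big)\,.
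\ee
It holds when $A$ and $B$ are $1+O(r^{3-D})$. For each of the fields \eqref{test}, it implies $q_n=0$ for $n<D-3$. The recursion \eqref{jost} then gives $c_n=0$ for $0<n<D-3$. Hence $f$ has no pole at $\nu=-n/2$, and $\Pi$ has no pole at $\nu=n/2$, for these $n$.

On the other hand, $\Pi_D$ has a pole at $\nu=\frac12$ when $D$ is odd, and at $\nu=1$ when $D$ is even. These correspond to $n=1<D-3$ for odd $D\geq5$, and to $n=2<D-3$ for even $D\geq6$. The identity $\Pi=\Pi_D$ is therefore impossible, and Result 1 applies.

\begin{result}{4}
For every analytic black hole in $D\geq5$ with the fall-off \eqref{falloff}, the scalar, electric and magnetic Love numbers each satisfy $\fd\geq a_*/\pi>0$. The same holds for any admissible potential with $q=O(e^{-(D-3)y})$.
\end{result}

This explains the dependence on the dimension left open in Ref.~\cite{BLMU}. Vanishing Love numbers and the horizon monodromy require a term in $r^{-1}$ or $r^{-2}$ in the potential. Only in four dimensions does the field of a localized mass decay slowly enough to provide it.

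\subsection{Smooth black holes without ladder symmetry}

The estimate \eqref{expsmall} relied on analyticity along the whole exterior. Without it, one can multiply $F_S$ by a function which preserves its zeros at the negative half-integers. Let $\eta\in C_c^\infty(0,S)$ be real, with $0<\int|\eta|\leq\frac14$, and set
\be\label{G}
G(\nu):=1+\int_0^S\eta(\xi)\,e^{-\nu\xi}\,\rd\xi\,.
\ee
This function is entire and has no zero for $\re\nu\geq0$. In Appendix~\ref{app:smooth}, we construct a metric whose scalar Jost function is $F=GF_S$. Its response
\be
k(\nu)=-\frac{G(-\nu)}{G(\nu)}\,\frac{F_S(-\nu)}{F_S(\nu)}
\ee
vanishes at every $\nu=\ell+\frac12$. Since $F\neq F_S$, Eq.~\eqref{scalar} fails, and different $\eta$ give different potentials.

\begin{result}{5}
For each such $\eta$, there is a four-dimensional black hole which satisfies (b), and satisfies (a) with ``real-analytic'' replaced by ``$C^\infty$'', whose scalar Love numbers all vanish and which is not of the ladder-symmetric form \eqref{SGSmetric}.
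\end{result}

These metrics are black hole analogues of the transparent potentials of fixed-energy scattering \cite{Newton,Sabatier}. They have a regular horizon and a convergent $1/r$ expansion. They show that the necessity of the ladder proposed in Ref.~\cite{SRS} does not extend to all smooth black holes.

\section{Discussion}
\label{sec:disc}

We have shown that the Schr\"odinger symmetry of static perturbations, although common to all backgrounds, constrains their Love numbers once the multipoles are considered together. Its unbroken generator is the logarithm of the horizon monodromy, and this fixes the product of central charges $\Pi$ up to exponentially small terms. For analytic black holes, there is then a gap between the systems with a positive density of non-zero Love numbers and those with finitely many. With the standard fall-off, the latter exist only in four dimensions. They are listed in \eqref{tau}, and all of them carry a ladder.

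Compared with Refs.~\cite{SRS,GL}, the argument needs no small parameter and allows infinite series. It controls the finite part of the response as well as its running, covers fields with spin and all dimensions, and requires vanishing only outside a sparse set of multipoles. In particular, an analytic metric with no running, and not of the form \eqref{SGSmetric}, must have finite non-zero scalar Love numbers for a positive density of multipoles.

Let us also state the limits of these results. They concern linear static responses, defined by continuation in $\ell$ as in \eqref{love}. They bound the number of non-zero Love numbers, but not their size, and the constant $a_*$ depends on the background. Extremal horizons are excluded. Coupled systems, and potentials with a non-linear dependence on $\ell(\ell+1)$ such as Zerilli's, are covered only when they can be reduced to \eqref{SL}.

Two directions remain open. A matrix version of \eqref{mono} could extend the classification to the coupled perturbations of modified gravity. It would also be interesting to know whether the vanishing of both scalar and electromagnetic Love numbers singles out the Kerr-Newman metric among analytic rotating black holes.

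\appendix

\section{Separable rotating black holes}
\label{app:rot}

For the separable Konoplya-Rezzolla-Zhidenko metrics studied in Refs.~\cite{SGS,SRS}, the axisymmetric static scalar modes obey
\be
\pp_r(\Delta\,\pp_r\phi)=\ell(\ell+1)\,\phi\,.
\ee
Assume that $\Delta/r^2$ is real-analytic in $1/r\in[0,1/r_+]$, equals $1$ at infinity, and is positive except for a simple zero at $r_+$. With $\rd y=\rd r/\sqrt\Delta$ and $W=\sqrt\Delta$, this is Eq.~\eqref{test} with $\gamma=\frac12$, and the potential is admissible. The scalar argument of Section~\ref{sec:RN} used only these properties. If $\fd=0$ for the axisymmetric modes, then $\sqrt\Delta=b\sinh y$. Hence $r=b\cosh y+\mathrm{const}$, and $\Delta$ is quadratic in $r$. This is the condition for ladder symmetry found in Ref.~\cite{SGS}, which is therefore necessary non-perturbatively in this class too.

\section{Construction of the smooth black holes}
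\label{app:smooth}

In this appendix, we prove Result 5. The definitions of $\vphi$, $f$, $F$ and $k$ only require $v$ to be smooth and even and (A2) to hold. For $G$ in \eqref{G} and $\re\nu\geq0$, we have $\frac34\leq|G(\nu)|\leq\frac54$ and $|G(-\nu)|\leq2e^{S\re\nu}$. We \emph{define} $F:=GF_S$, and we will show that it is the Jost function of a dressed potential.

\subsection{Dressing by a continuous measure}

Take $\kappa=i\lambda$ with $\lambda>0$, and
\be
\rd\sigma=\rho(\lambda)\,\lambda\tanh(\pi\lambda)\,\rd\lambda\,,\qquad\rho(\lambda):=|G(i\lambda)|^{-2}-1\,.
\ee
The function $\rho$ is even, belongs to the Schwartz class, and obeys $|\rho|\leq\frac79$. The Mehler-Fock transform $h\mapsto\int_1^\infty h(x)P_{i\lambda-1/2}(x)\,\rd x$ is an isometry from $L^2(\rd x)$ to $L^2(\lambda\tanh(\pi\lambda)\,\rd\lambda)$ \cite{Koornwinder}. Seen as a map $\mathcal A$ from $L^2(1,\cosh y)$ to $L^2(|\rd\sigma|)$, it thus has $\|\mathcal A\|^2\leq\frac79$. The integral operator in \eqref{GL} is $\mathcal A\mathcal A^*\operatorname{sgn}\rho$, so \eqref{GL} is uniquely solvable in $L^2(|\rd\sigma|)$.

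Laplace's integral,
\be
P_{\nu-\frac12}(\cosh y)=\frac1\pi\int_0^\pi(\cosh y+\sinh y\cos\theta)^{\nu-\frac12}\,\rd\theta\,,
\ee
bounds $P_{\nu-1/2}(x)$ and each of its $x$-derivatives by $e^{|\re\nu|y}$ times a polynomial in $|\nu|$, locally uniformly in $x\geq1$. It follows that the operator in \eqref{GL} and $u_\kappa/\sqrt{\sinh y}$ are smooth in $x\in[1,\infty)$. By \eqref{GL}, $u_\kappa$ and its derivatives grow at most polynomially in $\lambda$, which justifies the manipulations of Section~\ref{sec:dress}.

Thus $K/\sinh y$ and $v=-2K'$ are smooth real functions of $x$. The regular solution $\vphi=\cT_\nu p_\nu$ is entire and even in $\nu$, and $e^{-|\re\nu|y}\vphi$ is polynomially bounded in $\nu$ at fixed $y$.

\subsection{Jost function and behaviour at infinity}

For $\re\nu>0$, define $f:=G\,\cT_\nu f_S$, which solves the dressed equation. Write $\cT_\nu\psi=\alpha\psi+\beta\psi'$. Both $\alpha-1$ and $\beta$ have the form
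\be
\int_0^\infty\frac{\lambda\,h(\lambda)\,\rd\lambda}{\nu^2+\lambda^2}=\frac12\int_{-\infty}^\infty\frac{h(\lambda)\,\rd\lambda}{\lambda-i\nu}\,,
\ee
with $h$ an odd Schwartz function. They are therefore bounded and continuous up to the imaginary axis, and they are $O(\nu^{-2})$ along the positive real axis. The Sokhotski-Plemelj formula gives, for the boundary values,
\be
(\cT_{i\lambda}-\cT_{-i\lambda})\,\psi=i\pi\rho(\lambda)\tanh(\pi\lambda)\;w[p_{i\lambda},\psi]\;\vphi(\cdot,i\lambda)\,.
\ee
We apply this to $\psi=f_S/F_S$, for which $w[p,\psi]=-1$. Using \eqref{jump} for $q_S$ and $2\nu/\Pi_S=i\pi\tanh\pi\lambda$, we find at $\nu=i\lambda$
\be
\frac{f(y,\nu)}{F(\nu)}-\frac{f(y,-\nu)}{F(-\nu)}=-i\pi\tanh(\pi\lambda)\,(1+\rho)\,\vphi=-\frac{2\nu\,\vphi}{F(\nu)F(-\nu)}\,.
\ee
This is the connection formula \eqref{conn} on the imaginary axis. In terms of $m(y,\nu):=e^{\nu y}f(y,\nu)$, it reads
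\be\label{cont}
m(y,-\nu)=\frac{2\nu\,e^{-\nu y}\vphi(y,\nu)}{F(\nu)}+\frac{F(-\nu)}{F(\nu)}\,e^{-2\nu y}\,m(y,\nu)\,.
\ee
The right-hand side is meromorphic for $\re\nu>0$. By Morera's theorem, \eqref{cont} continues $m$ to the whole $\nu$-plane. Its only possible poles are simple and lie at $\nu=-n$, $n\geq1$, with residues $\mu_ne^{-2ny}m(y,n)$, where $\mu_n:=\operatorname{Res}_{-n}F/F(n)$. Since $F_S(-\nu)/F_S(\nu)=\cot\pi\nu\,(1+O(1/\nu))$ in the right half-plane, we have $|\mu_n|\leq Ce^{nS}$.

Fix $y>S/2$. Eq.~\eqref{volterra} for $f_S$ on $[y,\infty)$ shows that $m$ is polynomially bounded for $\re\nu\geq0$, and that $m\to1$ as $\nu\to+\infty$. By \eqref{cont}, $m$ is also polynomially bounded in the left half-plane, at distance at least $\frac14$ from its poles. Subtracting the convergent sum of its polar parts leaves an entire function of polynomial growth, which tends to $1$ along the positive axis. Hence
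\be\label{ML}
m(y,\nu)=1+\sum_{n\geq1}\frac{\mu_n\,z^n}{\nu+n}\,m(y,n)\,,\qquad z:=e^{-2y}\,.
\ee
This type of pole expansion goes back to Martin \cite{Martin}.

At $\nu=1,2,\dots$, Eq.~\eqref{ML} is a linear system for the bounded sequence $m(y,n)$. For small $|z|$, its operator is a contraction on $\ell^\infty$ and depends holomorphically on $z$. So the $m(y,n)$, and by \eqref{ML} every $m(y,\nu)$, are convergent power series in $z$ with constant term $1$. Then $q=f''/f-\nu^2$ satisfies (A2), $f$ is the solution \eqref{jost}, and \eqref{cont} identifies $F=GF_S$ as the Jost function.

\subsection{Reconstruction of the metric}

It remains to realize $q$ as a scalar potential. We first show that $\vphi(y,\frac12)>0$ for all $y>0$. The function $\phi=\vphi/\sqrt{\sinh y}$ obeys
\be
(\sinh y\,\phi')'=\big(v+\nu^2-\tfrac14\big)\sinh y\;\phi\,,\qquad\phi(0)=1\,.
\ee
Since $v$ is bounded, $\phi$ is increasing and positive for large real $\nu$. Let $\nu$ decrease to $\frac12$. No zero can enter from the horizon, where $\phi=1$. None can enter from infinity, where $2\nu e^{-\nu y}\vphi\to F(\nu)>0$ locally uniformly in $\nu$. A first zero in the interior would be a double zero, which a non-trivial solution cannot have. This proves the claim.

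Now set
\be
W:=\vphi(y,\tfrac12)^2\,,\qquad N:=\tanh\frac y2\,,\qquad r:=\frac WN=(1+x)\,\frac W{\sinh y}\,.
\ee
The function $r$ is smooth, even and positive, so the smooth version of (a) holds. Since $F(-\frac12)=0$, Eq.~\eqref{conn} gives $W=F(\frac12)^2\,e^y\,m(y,-\frac12)^2$, so (b) holds by \eqref{ML}. Finally, $(\sqrt W)''/\sqrt W-\frac14=q$. The scalar field on this metric thus has the Jost function $GF_S$, which completes the proof of Result 5.

\end{document}
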